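# Boundary universality for SSEP with non-reversible boundary dynamics: stationary state, fluctuations and cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the symmetric simple exclusion process (SSEP) on a segment of length $N$, driven at each end by an arbitrary irreducible dynamics on a finite window, running at the speed of the bulk. We assume no reversibility, monotonicity or smallness. We prove that this process is close *in total variation* to the SSEP with ordinary reservoirs at two effective densities. Once the sites within distance $\ell$ of the ends are discarded, the distance is at most $C\ell^{-1/7}$, uniformly in $N$, in time and in the initial configuration. In particular, outside its boundary layers the stationary state is asymptotically the matrix product state. We deduce Gaussian stationary and non-equilibrium fluctuations, Fick's law with an error term, and cutoff at time $N^2\log N/(2\pi^2)$.

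## 1. Introduction

Much of what is known about non-equilibrium steady states comes from the SSEP with linear reservoirs, which resample the two extreme sites at fixed densities. Its stationary state is a product of matrices [DEHP, D]. Its fluctuations are Gaussian, with long-range correlations [Sp, LMO], and it exhibits cutoff [T]. These results rely on algebraic properties that are lost when the boundary rates depend non-linearly on the configuration. It is natural to ask how much of the picture survives.

Most work on this question slows the boundary down by a factor $N^{-\theta}$. Following the current reservoirs of [DPTV], Erignoux, Gonçalves and Nahum [EGN1, EGN2] derived hydrodynamic and hydrostatic limits for a family of window dynamics with $\theta>0$. They singled out fluctuations as the main open problem, and observed that the matrix ansatz does not directly give access to the stationary state. For slow boundaries, large deviations and fluctuations have since been studied in [LMS] and [BGT].

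When $\theta=0$ there is no small parameter, and the window is not in local equilibrium. In response to a question of Spohn, Erignoux, Landim and Xu [ELX] proved hydrostatics for boundaries that preserve polynomials of degree one and two, or depend weakly on the configuration, or are sped up. Erignoux [E] obtained hydrodynamics for the first two classes. These results are laws of large numbers.

In this article we treat $\theta=0$ for every irreducible boundary dynamics, and we compare entire laws. Theorem 2.1 says that no observation made away from the ends, at finitely many well separated times, distinguishes the system from the linear model. Limit theorems for the linear model therefore transfer without any correlation estimate. We carry this out for the fluctuations and, with an additional argument for the boundary layers, for the mixing time.

Our main tool is a bound of order $1/y$ on the influence that a site at distance $y$ has on everything the boundary ever reads. To prove it, we hide the content of that site among random bits emitted by the boundary itself. Several ingredients are borrowed. The construction with two families of clocks appears in Tran [T]. The second moment bound for a perturbed product measure is due to Miller and Peres [MP], and its combination with negative dependence to Salez [Sa]. Couplings on growing blocks come from the theory of $g$-measures [JOP, BCJO]. We also use path coupling, Lindeberg's replacement scheme, and a dyadic martingale decomposition as in [PUW].

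We do not expect the exponent $1/7$ to be optimal, and our constants are not effective. Slow boundaries are not covered. For $\theta=1$ the hydrodynamic equation can have several stationary solutions [LMS].

Section 2 contains the model and the results. In Section 3 we prove the comparison theorem from a replacement lemma and a smoothing lemma. Sections 4 and 5 treat fluctuations, Fick's law and mixing. Appendix A contains the influence estimates and the proof of the smoothing lemma. Appendix B proves the replacement lemma.

## 2. Model and results

### 2.1. The microscopic model

Fix $K\ge1$. The bulk is $\Lambda_N=\{1,\dots,N-1\}$, and the windows are $I_-=\{1-K,\dots,0\}$ and $I_+=\{N,\dots,N+K-1\}$. Let $\mathcal B_\pm$ be generators of Markov chains on $\{0,1\}^{I_\pm}$, with rates independent of $N$. The process $\eta_t$ on $\{0,1\}^{I_-\cup\Lambda_N\cup I_+}$ has generator
$$\mathcal L_Nf(\eta)=\sum_{x=0}^{N-1}\big(f(\eta^{x,x+1})-f(\eta)\big)+\mathcal B_-f(\eta)+\mathcal B_+f(\eta),$$
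where $\eta^{x,x+1}$ is obtained by exchanging $\eta(x)$ and $\eta(x+1)$. Exchanges inside a window are part of $\mathcal B_\pm$. Our only assumption is
$$\mathcal B_-\text{ and }\mathcal B_+\text{ are irreducible.}\tag{H}$$
It holds, for instance, if each window is stirred and one of its sites flips at positive rates. This includes the dynamics of [EGN1] at $\theta=0$ whenever $\alpha_1,\gamma_1,\beta_1,\delta_1>0$, with no condition on the other rates. We write $\mathbb P_\eta$ for the law of the process and $\mu_N^{ss}$ for its unique stationary measure.

The *linear process* $\xi_t$ with densities $\rho_\pm$ lives on $\{0,1\}^{\Lambda_N}$. Neighbouring sites are exchanged at rate one. The sites $1$ and $N-1$ are resampled at rate one from the Bernoulli laws of parameters $\rho_-$ and $\rho_+$. We write $\mathbb P^{\rm lin}_\eta$ for its law when started from the restriction of $\eta$. Its stationary measure $\nu_N^{ss}$ is the matrix product state.

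### 2.2. Comparison with linear reservoirs

We denote the total variation distance by $\|\cdot\|$, and the distance between the marginals on $\{\ell,\dots,N-\ell\}$ by $\|\cdot\|_\ell$.

**Theorem 2.1.** *Assume (H). There are densities $\rho_\pm\in(0,1)$, each depending only on the corresponding $\mathcal B_\pm$, and a constant $C$ such that for all $N$ and $1\le\ell\le N/2$,*
$$\sup_{\eta}\,\sup_{t\ge0}\big\|\mathbb P_\eta(\eta_t\in\cdot)-\mathbb P^{\rm lin}_\eta(\xi_t\in\cdot)\big\|_\ell\le C\ell^{-1/7},\qquad\|\mu_N^{ss}-\nu_N^{ss}\|_\ell\le C\ell^{-1/7}.$$
*For $k$ times separated by at least $\ell^5$, the joint laws of the restrictions to $\{\ell,\dots,N-\ell\}$ are at distance at most $Ck\ell^{-1/7}$.*

### 2.3. Fluctuations and Fick's law

Let $\chi(\rho)=\rho(1-\rho)$ and $\bar\rho(u)=\rho_-+(\rho_+-\rho_-)u$, and let $\Delta$ be the Dirichlet Laplacian on $[0,1]$. Let $\rho^N_t(x)$ be the mean of $\xi_{tN^2}(x)$. It solves the discrete heat equation with boundary values $\rho_\pm$. In the stationary case we take $\rho_t^N(x)=\bar\rho(x/N)$. For $f\in C_c^\infty(0,1)$, set
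$$\mathcal Y^N_t(f)=N^{-1/2}\sum_{x\in\Lambda_N}f(x/N)\big(\eta_{tN^2}(x)-\rho_t^N(x)\big).$$

**Theorem 2.2.** *Assume (H). The following limits hold in the sense of finite-dimensional distributions.*

1. *Under $\mu_N^{ss}$, the field $\mathcal Y^N_0$ converges to the centred Gaussian field with covariance*
$$\int_0^1\chi(\bar\rho)fg\,du-(\rho_+-\rho_-)^2\int_0^1f\,(-\Delta)^{-1}g\,du.$$
2. *Start the bulk from the product measure with a Lipschitz profile $\rho_0$ satisfying $\rho_0(0)=\rho_-$ and $\rho_0(1)=\rho_+$. Let $\rho_t$ solve the heat equation with these initial and boundary values. Then $\mathcal Y^N$ converges to the centred Ornstein–Uhlenbeck process whose covariance, for $s\le t$, is*
$$\mathbb E[\mathcal Y_t(f)\mathcal Y_s(g)]=\int_0^1\chi(\rho_0)\,e^{t\Delta}f\,e^{s\Delta}g\,du+2\int_0^s\!\!\int_0^1\chi(\rho_r)\,\partial_ue^{(t-r)\Delta}f\,\partial_ue^{(s-r)\Delta}g\,du\,dr.$$

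*Moreover, for every $\varepsilon>0$, the stationary current equals $(\rho_--\rho_+)/N+O(N^{-2+\varepsilon})$.*

### 2.4. Mixing time

Let $\mathsf D_N(t)=\max_\eta\|\mathbb P_\eta(\eta_t\in\cdot)-\mu_N^{ss}\|$, where now no site is discarded. Define $\mathsf D_N^{\rm lin}$ likewise.

**Theorem 2.3.** *Assume (H). For every $\varepsilon\in(0,1)$ there is $u<\infty$ such that, for all large $N$ and all $t\ge0$,*
$$\mathsf D_N(t+u)\le\mathsf D_N^{\rm lin}(t)+\varepsilon,\qquad\mathsf D^{\rm lin}_N(t+u)\le\mathsf D_N(t)+\varepsilon.$$
*Consequently,*
$$\inf\{t:\mathsf D_N(t)\le\varepsilon\}=\frac{N^2\log N}{2\pi^2}+O(N^2).$$

## 3. Proof of Theorem 2.1

### 3.1. Heuristic argument

Switch from the true boundary to the linear one some time before the observation. Moving the switching time by $\tau$ changes the configuration in a layer of width $\sqrt\tau$. If the true boundary has the right time average, a good coupling lets us undo this change with about $\tau^{2/3}$ exchanges of neighbours. Running the linear dynamics for slightly longer than $\tau$ hides each exchange up to an error of about $\tau^{-3/4}$. The move thus costs about $\tau^{-1/12}$, which is summable over scales.

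The difficult input is the time average, since the boundary may look bistable for a very long time. However, a bit arriving from distance $y$ can be confused with any of the roughly $y^2$ random bits that the boundary emits and reabsorbs meanwhile. Its influence is therefore of order $1/y$. Changing the configuration on one dyadic scale then has a bounded effect, and a small one if the density is unchanged. This excludes the coexistence of two boundary densities: a droplet of one inside the other would live too long to be compatible with stationarity.

### 3.2. Notation and two lemmas

We write $\lesssim$ for an inequality up to a constant depending only on $\mathcal B_\pm$ and on the exponents involved.

**The half-line.** The half-line process lives on $I_-\cup\mathbb N$, where $\mathbb N=\{1,2,\dots\}$, and has window generator $\mathcal B=\mathcal B_-$. Each bond carries a Poisson clock, and the contents of the bulk sites travel as *labels*. A ring of $\{0,1\}$ is called a *contact*. It destroys the label at site $1$ and creates a new one. The value of the destroyed label is the *input*, and $A(t)$ is the sum of the inputs up to time $t$.

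Each label performs a simple random walk. In the finite system, no label travels a distance $N/4$ within time $N^{2-\varepsilon}$, outside an event of probability $O(N^{-10})$. Off that event, the left half of the system coincides with the half-line process built from the same clocks. The same applies to the couplings below. We call this *locality*. The right end is symmetric.

**Heat kernels.** Let $q_t$ be the kernel of the walk on $\mathbb Z$ that jumps to each neighbour at rate one, and let $\nabla f(x)=f(x+1)-f(x)$. For all $\kappa>0$ and $j\ge0$ we have the standard bounds
$$|\nabla^jq_t(z)|\le C_{\kappa,j}(1+t)^{-(1+j)/2}e^{-\kappa|z|/\sqrt{1+t}}.\tag{3.1}$$
The walk travels a distance $z$ within time $t$ with probability at most $C_\kappa e^{-\kappa z/\sqrt{1+t}}$.

The semigroup $P_t$ of the walk killed at $0$ has kernel $q_t(x-y)-q_t(x+y)$. Functions on $\mathbb N$ are extended by $0$ at the origin. The density of the hitting time of $0$ from $x$ is $k_t(x)=P_t\mathbf 1_{\{1\}}(x)$. With $\mathsf e=e^{-x/\sqrt{1+t}}$, (3.1) gives
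$$k_t(x)\lesssim\frac{\mathsf e}{1+t},\quad|\nabla k_t(x)|\lesssim\frac{\mathsf e}{(1+t)^{3/2}},\quad|\partial_tk_t(x)|\lesssim\frac{x\,\mathsf e}{(1+t)^{5/2}},\quad P_t1(x)\lesssim\frac x{\sqrt t}.\tag{3.2}$$

**Heights.** For two configurations with difference $w$ on $\mathbb N$, put
$$H(y)=\sum_{1\le x\le y}w(x),\qquad H^+(y)=\sum_{x>y}w(x).$$
Suppose that they differ only on $[1,M]$. They can then be joined using $|H(y)|$ exchanges across $\{y,y+1\}$ for each $1\le y<M$, and $|H(M)|$ flips at $M$. To see this, lower both partial-sum profiles to their minimum, one corner at a time. Symmetrically, one can use $|H^+(y)|$ exchanges across $\{y,y+1\}$ and $|H^+(0)|$ flips at $1$.

**Paired discrepancies.** A site where $w\ne0$ is a discrepancy. To *pair* two discrepancies of opposite signs, let the two copies use independent clocks on a bond whenever it joins the two, and common clocks otherwise. The discrepancies move as independent walks until they meet, and then both vanish. If a destroyed label is placed at $0$, their distance is a martingale with unit jumps, of rate at least $2$ until it vanishes. Hence, for an initial distance $b$,
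$$\mathbb P(\text{one of the two is still present at time }t)\lesssim b/\sqrt t.\tag{3.3}$$

**Resets.** For an integer $m$, the *$m$-coupling* of two half-line processes lasts one unit of time and uses common clocks on the bonds $\{x,x+1\}$ with $x\ge m$. If $\{m,m+1\}$ does not ring, both copies evolve on $I_-\cup[1,m]$ as the same irreducible finite chain. Doeblin's coupling thus gives an event of probability $c_m>0$, called a *reset*, on which they end equal on that set. It is independent of the past and of the numbers $\mathsf n_y$ of rings of the bonds $\{y,y+1\}$, $y>m$. After a reset in $[t,t+1]$,
$$\Big|H_{t+1}(y)-\sum_{m<x\le y}w_t(x)\Big|\le2\mathsf n_y,\qquad y>m.\tag{3.4}$$
For the same reason, any given cylinder set is reached at time $1$ with probability bounded below, uniformly in the initial configuration.

The next two lemmas are proved in the appendices.

**Lemma 3.1** (Replacement lemma). *There is $\rho=\rho(\mathcal B)\in(0,1)$ with the following property. Let $Z(T)$ be either $A(T)-\rho T$ or $\int_0^T(\eta_s(0)-\rho)\,ds$. Then on the half-line, for all $p<\infty$ and $\varepsilon>0$,*
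$$\sup_\eta\mathbb E_\eta\big[|Z(T)|^p\big]^{1/p}\lesssim(1+T)^{1/2+\varepsilon}.$$

We set $\rho_\pm=\rho(\mathcal B_\pm)$. Integrating by parts, and using (3.2) and the Markov property, we obtain for $\varepsilon<1/2$
$$\mathbb E_\eta\Big|\int_0^tk_{t-s}(x)\,dZ(s)\Big|\lesssim x^{-1+2\varepsilon}.\tag{3.5}$$

**Lemma 3.2** (Smoothing lemma). *Let $\varepsilon\in(0,1/2)$ and $R\ge1$, with $R^{2+\varepsilon}\le\min(s,N^{2-\varepsilon})$. Suppose that two initial configurations differ by a flip at $1$, or by an exchange across $\{y,y+1\}$ with $y\le R$. Then the laws of the linear process at time $s$ are at distance $\lesssim R^{-3/2+\varepsilon}$.*

### 3.3. Coupling the two dynamics

**Lemma 3.3.** *Let $\varepsilon\le1/12$ and $\tau\ge1$. The true and the linear half-line processes, started from the same configuration on $\mathbb N$, can be coupled so that for $t\le\tau$,*
$$\mathbb E\sum_{y\ge0}|H^+_t(y)|\lesssim\tau^{2/3+\varepsilon}.$$
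*Moreover, with probability $1-O(\tau^{-10})$ there is no discrepancy beyond $R=\tau^{1/2+\varepsilon}$.*

*Proof.* We may assume that $\tau$ is large. Let $h=\tau^{2/3}$, and divide $\mathbb N$ into blocks of length $b=\lfloor c\sqrt h\rfloor$, with $c$ small. At each time $jh$, discard the previous pairs and pair as many opposite discrepancies as possible within each block. The linear reservoir acts at the contact times.

Every discrepancy is born at site $1$ and then walks. This gives the last claim, and shows that sites beyond $R$ contribute $O(\tau^{-10})$ to the sums below.

Let $w=\eta-\xi$ and $m_t=\int_0^tk_{t-s}\,(\eta_s(0)-\rho)\,ds$. By (3.5), $\mathbb E\sum_x|m_t(x)|\lesssim\tau^{2\varepsilon}$. Dynkin's formula applied to $\langle P_{t-s}f,w_s\rangle$ gives $\langle f,w_t\rangle=\langle f,m_t\rangle+\mathcal M_t(f)$, where
$$\mathbb E\mathcal M_t(f)^2\lesssim\int_0^t\sum_{x\ge0}\big(\nabla P_{t-s}f(x)\big)^2e_s(x)\,ds.\tag{3.6}$$
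Here $e_s(0)=1$, and for $x\ge1$, $e_s(x)$ is the probability that $x$ or $x+1$ is a discrepancy.

We first bound $n_t=\mathbb E\sum_x|w_t(x)|$. Since $\int_0^\infty\sum_x(\nabla P_uf)^2du=\frac12\sum_xf^2$, the sum of $w_t-m_t$ over a block has mean absolute value $\lesssim\sqrt b$. The expected number of unpaired discrepancies at time $jh$ is therefore $\lesssim\tau^{2\varepsilon}+R/\sqrt b\lesssim\tau^{1/3+\varepsilon}$.

By (3.3), if $c$ is small, a paired discrepancy survives the period with probability at most $1/2$. The expected number of labels created during the current period and still present is at most $\int_0^hP_u1(1)\,du\lesssim\sqrt h$. Thus $n_{(j+1)h}\le\frac12n_{jh}+C\tau^{1/3+\varepsilon}$, and
$$\sup_{t\le\tau}n_t\lesssim\tau^{1/3+\varepsilon}.$$

Now take $f_y=\mathbf 1_{(y,\infty)}$. Then $\nabla P_uf_y(x)=q_u(x-y)+q_u(x+y+1)$, so $\sum_y(\nabla P_uf_y(x))^2\lesssim(1+u)^{-1/2}$. Since $\sum_xe_s(x)\le1+2n_s$, (3.6) gives $\sum_y\mathbb E\mathcal M_t(f_y)^2\lesssim\tau^{5/6+\varepsilon}$. By the Cauchy–Schwarz inequality,
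$$\mathbb E\sum_{y\le R}|H_t^+(y)|\lesssim R\tau^{2\varepsilon}+\big(R\,\tau^{5/6+\varepsilon}\big)^{1/2}\lesssim\tau^{2/3+\varepsilon}.\qquad\square$$

### 3.4. Conclusion

Take $\varepsilon=1/500$. We may assume that $\ell$ is large. For $s\le t$, let $\pi_s$ be the law of the bulk at time $t$ when the true dynamics runs until time $t-s$ and the linear one afterwards. Put $\pi_s=\pi_t$ for $s>t$. We must compare $\pi_0$ and $\pi_t$. Define
$$s_0=\ell^{2-\varepsilon},\qquad s_{j+1}=s_j+\tau(s_j),\qquad\tau(s)=\min\big(s^{1/(1+3\varepsilon)},N^{2-8\varepsilon}\big),$$
and stop at the first $s_J\ge N^2\log^2N$.

With probability $1-O(\ell^{-1})$, no label created during the last $s_0$ units of time reaches $\{\ell,\dots,N-\ell\}$. Hence $\|\pi_0-\pi_{s_0}\|_\ell\lesssim\ell^{-1}$. A given label survives for a time $s_J$ with probability $\lesssim e^{-cs_J/N^2}$, so $\|\pi_{s_J}-\pi_t\|\lesssim N^{-1}$.

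The evolutions defining $\pi_{s_j}$ and $\pi_{s_{j+1}}$ differ on a time interval of length at most $\tau=\tau(s_j)$. On this interval, apply Lemma 3.3 at both ends, using locality. Join the resulting configurations by exchanges and extreme flips within distance $R=\tau^{1/2+\varepsilon}$ of the ends. The expected number of moves is $\lesssim\tau^{2/3+\varepsilon}$. Since $R^{2+\varepsilon}\le\tau^{1+3\varepsilon}\le\min(s_j,N^{2-\varepsilon})$, Lemma 3.2 applies to each move, and
$$\|\pi_{s_j}-\pi_{s_{j+1}}\|\lesssim\tau^{2/3+\varepsilon}R^{-3/2+\varepsilon}\le\tau^{-1/12+\varepsilon}.$$
As $s_{j+1}\le2s_j$, the sum over $j$ is at most a constant times
$$\int_{s_0}^{2N^2\log^2N}\tau(s)^{-13/12+\varepsilon}\,ds\lesssim\ell^{-1/6+11\varepsilon}+N^{-1/6+11\varepsilon}\lesssim\ell^{-1/7}.$$
This proves the first bound. Letting $t\to\infty$ gives the second.

Finally, let two linear processes start from configurations that agree on $\{\ell,\dots,N-\ell\}$, and use common clocks and reservoir bits. By (3.2),
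$$\mathbb P(\text{they differ at time }u)\lesssim\ell^2/\sqrt u.\tag{3.7}$$
The statement for $k$ times follows by induction from the Markov property, the first bound and (3.7). $\square$

## 4. Fluctuations and Fick's law

*Proof of Theorem 2.2.* Both convergence statements hold for the linear process, by [LMO, Theorem 2.1 and Section 3]. Take $\ell=\lceil N^{1/4}\rceil$. For large $N$, the fields depend only on $\{\ell,\dots,N-\ell\}$, and distinct macroscopic times are more than $\ell^5$ apart. By Theorem 2.1, the finite-dimensional laws for the two processes are at vanishing total variation distance.

The stationary mean of $\eta(x)$ is affine on $\{0,\dots,N\}$. Apply Lemma 3.1 with $T=N^{2-\varepsilon}$, together with locality and stationarity. The means at $0$ and $N$ are then within $O(N^{-1+3\varepsilon})$ of $\rho_-$ and $\rho_+$. The current is minus the slope of this profile, and $\varepsilon$ is arbitrary. $\square$

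## 5. Mixing time

For two half-line configurations with the same window state and $0<L\le\infty$, put
$$d_L(\eta,\eta')=\sum_{y\ge1}|H(y)|\,y^{-2}e^{-y/L}.\tag{5.1}$$

**Lemma 5.1.** *For every $\ell$ and $\varepsilon>0$ there is $u$ such that, for all large $N$, configurations that agree on $\{\ell,\dots,N-\ell\}$ give laws of $\eta_u$ at distance at most $\varepsilon$.*

*Proof.* By the triangle inequality, we may assume that they differ only at the left end. By locality we may work on the half-line. Fix a large $m$, run the $m$-coupling in every unit interval, and put
$$F_j=\sum_{y>m}y^{-2}\Big|\sum_{m<x\le y}w_j(x)\Big|.$$
Apply Lemma B.1 to both copies. For $j\ge\ell^4$, the initial difference contributes $O(\ell^2/\sqrt j)=O(1)$ to the inner sum. The input terms have mean absolute value $\lesssim\sqrt y$ by (3.5), and so do the martingale terms. Hence $\mathbb EF_j\lesssim m^{-1/2}$.

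Let $J$ be the first $j\ge\ell^4$ with a reset in $[j,j+1]$. Resets are independent of the past, so
$$\mathbb P(F_J>m^{-1/4})\le\sum_{i\ge0}c_m\min\big((1-c_m)^i,Cm^{-1/4}\big)\lesssim m^{-1/8}.$$
By (3.4), $d_\infty(\eta_{J+1},\eta'_{J+1})\le2m^{-1/4}$ with probability $1-O(m^{-1/8})$.

For fixed $\ell$ and $m$, both $J$ and the position of the rightmost discrepancy at time $J+1$ are tight, uniformly in the initial configurations. By Proposition A.3(b), the distance at time $u$ is at most $Cm^{-1/8}+o(1)$ as $u\to\infty$. $\square$

*Proof of Theorem 2.3.* By Theorem 2.1, at time $t$ the process can be coupled with a stationary copy so that they agree on $\{\ell,\dots,N-\ell\}$, outside an event of probability $\mathsf D^{\rm lin}_N(t)+2C\ell^{-1/7}$. Choose $\ell$ large and apply Lemma 5.1. This gives the first inequality. The second is proved in the same way, with (3.7) in place of Lemma 5.1.

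For $\rho_\pm\in(0,1)$ and every $\varepsilon\in(0,1)$, the $\varepsilon$-mixing time of the linear process is $N^2\log N/(2\pi^2)+O(N^2)$ by [T, Theorem 1]. The last assertion follows. $\square$

## Appendix A. Influence estimates

### A.1. Hidden labels

Fix $r\in(0,1)$ and $D\subset\mathbb N$. Let $t_1<t_2<\cdots$ be the contacts, and put $t_0=0$. By (H), there is $\delta\in(0,1)$ such that all entries of $e^{s\mathcal B}$ are at least $\delta$ for $s\ge1$.

*Mark* contact $i$ with probability $\delta\,\mathbf 1\{t_i-t_{i-1}\ge1\}$. Just before a marked contact, sample the window from the Bernoulli($r$) product measure. Before an unmarked one, sample it from the residual kernel that makes the mixture equal to $e^{(t_i-t_{i-1})\mathcal B}$. A label created at a marked contact is a *blank*. Its value is a fresh Bernoulli($r$) bit. The same construction applies to the linear reservoir, with $r=1/2$ and $\delta=\min(\rho,1-\rho)$.

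Blanks and labels starting in $D$ are called *hidden*. Give each bulk bond two independent rate-one clocks. The second is used when both endpoints carry hidden labels, and the first otherwise. This does not change the law of the stirring.

The *environment* $\mathcal E$ consists of the contacts, the marks and the first clocks. It determines the set of sites carrying hidden labels, and the paths of all other labels. It also determines the set $\mathcal I$ of contacts up to time $T$ that destroy a hidden label. Let $v=(v_i)_{i\in\mathcal I}$ be the corresponding inputs.

The construction has the following key property. Fix $\mathcal E$, the initial values outside $D$, and the auxiliary randomness used to sample the window, other than the values of blanks. By induction over the contacts, *all inputs up to time $T$, the window at time $T$, and the values of all non-hidden labels are functions of $v$.* These functions do not depend on the initial values in $D$. Also, $v$ and the hidden values at time $T$ do not involve the auxiliary randomness. To compare two choices of values in $D$, it therefore suffices to compare the laws of hidden values given $\mathcal E$.

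For $y\in D$, let $p_i^y$ be the probability, given $\mathcal E$, that label $y$ is destroyed at contact $i$. Let $u_t^y(x)$ be the conditional probability that it is at $x$ at time $t$. Let $X_t,Y_t$ be its positions in two replicas with the same environment and independent second clocks, a destroyed label being placed at $0$. Then
$$\mathbb E\,u_t^y(x)^2=\mathbb P(X_t=Y_t=x),\qquad\mathbb E\sum_{i\in\mathcal I}(p_i^y)^2=\int_0^T\mathbb P(X_t=Y_t=1)\,dt.\tag{A.1}$$
Each of $X$ and $Y$ is a simple random walk absorbed at $0$. When $X\ne Y$ they jump independently. When $X=Y$ they jump independently towards a hidden neighbour, and together otherwise.

Together with the hidden set and the time since the last contact, $(X,Y)$ is a Markov process. The estimates below are uniform in its initial state, and allow $X_0\ne Y_0$.

We also use negative dependence, meaning that $\mathbb E\prod_{x\in J}Z_x\le\prod_{x\in J}\mathbb EZ_x$ for all finite $J$. This holds for deterministic binary vectors. It is preserved by permuting coordinates and by setting a coordinate to a constant. By the arithmetic–geometric mean inequality, it is also preserved by a transposition decided by an independent coin. It is thus preserved by stirring at deterministic time-dependent rates; see [Sa].

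### A.2. Estimates for the two replicas

**Lemma A.1.** *For $\lambda\ge1$, $\varepsilon>0$ and $R\ge1$,*
$$\int_{R^2}^{2R^2}\mathbb P(1\le X_t=Y_t\le\lambda R)\,dt\le C_{\lambda,\varepsilon}R^{1+\varepsilon}.$$

*Proof.* We may assume that $\varepsilon<1$ and $R$ is large. Put $m=\lceil R^{\varepsilon/2}\rceil$. Call a time *regular* if every interval of $m$ sites in $[1,\lambda R+m]$ contains a blank.

We first show that each $t\in[R^2,2R^2]$ is regular with probability $1-O(R^{-1})$. Let $g(s)$ indicate that the last contact before $s$ is marked and lies in $(s-1,s)$. Follow the label at $(x,t)$ backwards until it hits $1$, and require it to stay there for one unit of time. Given the contacts and marks, it is a blank with probability at least
$$e^{-1}\int_0^{t-2}k_u(x-1)\,g(t-u)\,du.$$
For $s\ge2$, the process $g(s)$ has constant positive mean and range of dependence $2$. For $m/2\le x\le\lambda R+m$, the kernel is $O(x^{-2})$ and its integral is at least $c_\lambda$. By Hoeffding's inequality, the displayed quantity is bounded below by a positive constant for all these $x$, outside an event of probability $O(Re^{-cm^2})$. Off this event, negative dependence of the non-blank indicators shows that a given interval has no blank with conditional probability at most $e^{-cm}$. A union bound proves the claim.

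Call a jump from $X=Y$ to $X\ne Y$ a *split*. Since $X-Y$ is a martingale with unit jumps, $|X-Y|$ minus the number of splits is a martingale. The expected number of splits before time $3R^2$ is therefore $\lesssim R$.

Suppose that $t$ is regular and $1\le X_t=Y_t\le\lambda R$. There is a hidden label within distance $m$ to the right of $X_t$. In the first replica, its distance to $X$ is a reflected symmetric walk until the two labels are exchanged, which happens at rate one when they are adjacent. So with probability at least $c$, within time $m^2$ they are exchanged or $X$ is destroyed. In either case a split or a simultaneous destruction has occurred, and the latter occurs at most once. Integrating in $t$, regular times contribute $\lesssim m^2R$. $\square$

**Lemma A.2.** *For $y\in D$ and $T\ge1/2$,*
$$\mathbb E\sum_{i\in\mathcal I}(p_i^y)^2\lesssim y^{-2}e^{-12y/\sqrt T}.$$

*Proof.* Start the pair from any state, and put $z=\max(X_0,Y_0)\ge1$. For dyadic $R\ge2$, let $f(x)=e^{-x/R}\mathbf 1\{x\ge1\}$ and
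$$U(R)=\int_0^\infty\mathbb E[f(X_t)f(Y_t)]\,dt,\qquad V(R)=\int_0^\infty\mathbb P(1\le X_t=Y_t\le R)\,dt.$$
We bound each of these in terms of the other.

From positions $(x,x')$, the integral in Lemma A.1 with $\lambda=1$ is at most $CR^{5/4}$. It is also at most $CR^2e^{-3x/R}$ and at most $CR^2e^{-3x'/R}$. Taking the geometric mean bounds it by $CR^{7/4}f(x)f(x')$. Apply this at every starting time and integrate. Treating the times $t\le2R^2$ separately, we get
$$V(R)\lesssim R^2e^{-z/R}+R^{-1/4}U(R).\tag{A.2}$$

On a function $g(x)g(x')$, the generator of the pair exceeds that of two independent walks by at most $\mathbf 1\{x=x'\ge1\}\sum_\pm(g(x\pm1)-g(x))^2$. Duhamel's formula gives
$$U(R)\le\int_0^\infty P_tf(X_0)P_tf(Y_0)\,dt+\mathbb E\int_0^\infty\mathbf 1\{X_t=Y_t\ge1\}\,\Gamma(X_t)\,dt,$$
where $\Gamma(x)=\sum_\pm\int_0^\infty(P_uf(x\pm1)-P_uf(x))^2du$.

We have $f=\int_0^\infty e^{-\omega s}k_s\,ds$ with $\omega=2\cosh(1/R)-2\asymp R^{-2}$. By (3.2),
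$$\sup_tP_tf(z)\lesssim\frac{R^2}{z^2},\qquad\int_0^\infty P_tf(x)\,dt\lesssim R^2,$$
$$|P_uf(x\pm1)-P_uf(x)|\lesssim\min\big((u+x^2)^{-1/2},R^2(u+x^2)^{-3/2}\big).$$
Thus the first integral is $\lesssim R^4z^{-2}$, and $\Gamma(x)\lesssim(\log R)\,R^4/(R+x)^4$.

Put $B=\sum_{R\ge R_0}R^{-4}V(R)$, summing over dyadic $R$. It is finite because $V(R)\lesssim R^2$. For $R\ge R_0$ we have shown that $U(R)\lesssim R^4(\log R)(z^{-2}+B)$. Inserting this in (A.2) and summing gives
$$B\lesssim z^{-2}+(z^{-2}+B)\sum_{R\ge R_0}R^{-1/4}\log R.$$
For a large fixed $R_0$ this yields $B\lesssim z^{-2}$. Hence $\int_0^\infty\mathbb P(X_t=Y_t=1)\,dt\lesssim z^{-2}$.

For $X_0=Y_0=y\ge2$, apply this bound at the first time that $\max(X,Y)=\lfloor y/2\rfloor$. That time precedes $T$ with probability $\lesssim e^{-12y/\sqrt T}$, and (A.1) concludes the proof. The case $y=1$ is immediate. $\square$

### A.3. Influence on the inputs

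Let $\mathcal O_T$ consist of the path $(A(t))_{t\le T}$ and the restriction of $\eta_T$ to $I_-\cup[1,T^{1/4}]$. Recall $d_L$ from (5.1).

**Proposition A.3.** *Let $T\ge1$, and let $\eta,\eta'$ have the same window state.*

(a) *The laws of $\mathcal O_T$ under $\mathbb P_\eta$ and $\mathbb P_{\eta'}$ are at distance $\lesssim d_{\sqrt T}(\eta,\eta')$.*

(b) *If $\eta=\eta'$ outside $[1,M]$, the laws of $\eta_T$ are at distance $\lesssim d_\infty(\eta,\eta')+M^3/\sqrt T$.*

(c) *Let $\mathbb P^*$ be the law obtained by resampling $\eta$ on $(L,\infty)$ with independent Bernoulli($r$) bits. Let $\alpha>0$ and $T\le\lambda L^2$. For every event $E$ depending on $(A(t))_{t\le T}$,*
$$\mathbb P_\eta(E)\le\alpha+C(\alpha,\lambda,r)\,\mathbb P^*(E)^{1/2}.$$

*Proof.* For a bit $v$, write $\bar v=(v-r)/\sqrt{r(1-r)}$.

*One flip.* Take $D=\{y\}$ and $r=1/2$. Observe the inputs and the restriction of $\eta_T$ to $I_-\cup\Lambda$, where $\Lambda\subset\mathbb N$. Add to $v$ the hidden values $v_x$ present in $\Lambda$ at time $T$. Given $\mathcal E$, the density of this vector with respect to the uniform law is
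$$1\pm\Big(\sum_{i\in\mathcal I}p_i^y\bar v_i+\sum_{x\in\Lambda}u_T^y(x)\bar v_x\Big),$$
with the sign determined by $\eta(y)$. Bound the first sum in $L^2$ by Lemma A.2, and the second in $L^1$. A flip at $y$ thus changes the law of the observation by at most
$$Cy^{-1}e^{-6y/\sqrt T}+P_T\mathbf 1_\Lambda(y).\tag{A.3}$$
This holds for $T\ge1/2$. If $\Lambda\subset[1,2T^{1/4}]$, then (3.1) gives $P_T\mathbf 1_\Lambda(y)\lesssim T^{-1/2}e^{-7y/\sqrt T}$, which is absorbed in the first term.

*One exchange.* Consider an exchange across $\{y,y+1\}$ with $y\ge4$. Pair the two discrepancies. Stop when the left one reaches $\lfloor y/2\rfloor$, or at time $T/2$ if that comes first. Until then the inputs agree.

The two positions form a planar simple random walk started next to the diagonal. It avoids the diagonal for a time $T/2$ with probability $O(T^{-1/2})$. It travels a distance $y/2$ before hitting the diagonal with probability $O(1/y)$. If the discrepancies have not vanished when we stop, apply (A.3) to both for the remaining time. For $\mathcal O_T$, the exchange costs at most a constant times
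$$(y^{-1}+T^{-1/2})\,y^{-1}e^{-2y/\sqrt T}\lesssim y^{-2}e^{-y/\sqrt T}.$$
For $\Lambda=\mathbb N$, (3.2) and optional stopping give a cost $\lesssim y^{-2}+y/\sqrt T$. Both bounds are trivial for $y<4$.

*Proof of (a) and (b).* Change $\eta$ into $\eta'$ on $[1,M]$ along the path of Section 3.2, and add the costs. For (a), let $M\to\infty$. The effect of the flips at $M$ and of the sites beyond $M$ then vanishes. For (b), there are at most $M^2$ moves, and $|H(M)|/M\lesssim d_\infty$ because $H$ is constant beyond $M$.

*Proof of (c).* Take $D=(L,\infty)$ and $p_i=\sum_{y\in D}p_i^y$. By Minkowski's inequality and Lemma A.2, $\mathbb E\sum_ip_i^2\le C_\lambda$. Under $\mathbb P^*$, given $\mathcal E$, the $v_i$ are independent Bernoulli($r$) bits.

Under $\mathbb P_\eta$, a product of $\bar v_i$ has mean zero as soon as one of the labels read is a blank. Given $\mathcal E$, the indicators that these labels started in $D$ are negatively dependent. Hence, for $J\subset\mathcal I$,
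$$\Big|\mathbb E_\eta\Big[\prod_{i\in J}\bar v_i\,\Big|\,\mathcal E\Big]\Big|\le C_r^{|J|}\prod_{i\in J}p_i.$$
By Parseval's identity, the conditional density of $v$ has second moment at most $\exp(C_r^2\sum_ip_i^2)$. Discard the environments with $\sum_ip_i^2>C_\lambda/\alpha$ and use the Cauchy–Schwarz inequality. $\square$

For bounded $M$ and $T$, part (b) also holds in the finite system, with an additional error $O(N^{-10})$. Indeed, include the randomness of the right window in the auxiliary randomness, and discard the environments in which a hidden label reaches $N-1$.

### A.4. Proof of Lemma 3.2

Let $\varphi(R,s)$ be the largest distance at time $s$ between two linear processes that initially differ by one flip at a site $y\le R$. It is non-increasing in $s$.

Take $D=\{y\}$, $r=1/2$ and $\lambda\ge2$. By Lemma A.1 and locality, there is $t\in[R^2,2R^2]$ such that
$$\mathbb E\sum_{x\le\lambda R}u_t^y(x)^2\le C_\lambda R^{-1+\varepsilon}.$$
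Let $\psi$ be a $[0,1]$-valued function evolved by the linear semigroup for a time $s$. The effect of the flip on $\mathbb E\psi(\xi_t)$ is the expected effect on $\psi(\xi_t)$ of changing the value at $X_t$. The event $1\le X_t\le\lambda R$ contributes
$$2\,\mathbb E\Big[\psi\sum_{x\le\lambda R}u_t^y(x)\bar v_x\Big],$$
where the hidden sites are filled with independent fair bits $v_x$. By the Cauchy–Schwarz inequality,
$$\varphi(R,s+2R^2)\le C'_\lambda R^{-1/2+\varepsilon}+\sup_{y\le R,\ t\le2R^2}\mathbb E_y\big[\varphi(X_t,s);X_t>\lambda R\big].$$

Fix $s_*\le N^{2-\varepsilon}$. Put $G(R)=\varphi(R,s_*-R^2)$ if $3R^2\le s_*$, and $G(R)=1$ otherwise. Since $\lambda\ge2$,
$$G(R)\le C'_\lambda R^{-1/2+\varepsilon}+\sup\mathbb E_y\big[G(X_t);X_t>\lambda R\big].$$
Choose $\lambda$ so large that $\mathbb E_y[(X_t/R)^{2/\varepsilon};X_t>\lambda R]\le1/2$ throughout this range. Downward induction on the integer $R$ gives
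$$G(R)\le2C'_\lambda R^{-1/2+\varepsilon}+(3R^2/s_*)^{1/\varepsilon}.$$
In particular,
$$\varphi(R,R^{2+\varepsilon})\lesssim R^{-1/2+\varepsilon}.\tag{A.4}$$

Now pair the two discrepancies created by the exchange, regarding a flip at $1$ as a pair at $(0,1)$. By (3.3), a discrepancy remains at time $R^2$ with probability $\lesssim1/R$. Outside an event of probability $O(R^{-2})$, the remaining discrepancies lie below $R^{1+\varepsilon/4}$. Apply (A.4) to each of them, with $R^{1+\varepsilon/4}$ and $\varepsilon/4$ in place of $R$ and $\varepsilon$. For large $R$, the total time used is at most $R^{2+\varepsilon}$. $\square$

## Appendix B. Proof of the replacement lemma

We work on the half-line. Implicit constants do not depend on the small parameter $\alpha$ introduced below.

### B.1. The bulk in terms of the inputs

Put $\hat\eta_0(x)=\eta_0(x+1)$ and $\bar\eta_t=P_t\hat\eta_0+\int_0^tk_{t-s}\,dA(s)$.

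**Lemma B.1.** *For $1\le m<y$,*
$$\sum_{m<x\le y}\eta_t(x)=\sum_{m\le x<y}\bar\eta_t(x)+M_t(m,y),\qquad\mathbb P(|M_t(m,y)|>z)\le2e^{-cz^2/(y+z)}.$$
*If $\rho\in[0,1]$ and $|A(t)-A(t-u)-\rho u|\le\beta u+u_0$ for all $u\le t$, then*
$$|\bar\eta_t(x)-\rho|\lesssim\beta+u_0x^{-2}+x/\sqrt t.\tag{B.1}$$

*Proof.* Let $g_s=P_{t-s}\mathbf 1_{[m,y)}$. The process
$$\sum_{x\ge1}g_s(x)\eta_s(x+1)-\int_0^sg_u(1)\,dA(u)$$
is a martingale with jumps bounded by $1$. Its predictable quadratic variation is at most $2\int_0^t\sum_{x\ge0}(\nabla g_s)^2ds\le y$. Bernstein's inequality for martingales gives the first claim. For (B.1), write $\rho=\rho P_t1(x)+\rho\int_0^tk_u(x)\,du$, integrate by parts, and use (3.2). $\square$

### B.2. A coupling on growing blocks

Given $\alpha$, $\ell$ and $R$, call a pair of configurations *flat* if
$$\Big|\sum_{\ell<x\le y}w(x)\Big|\le\alpha y+y^2/R\quad\text{for all }y>\ell.$$
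Call it *ready* if the two agree on $I_-\cup[1,\ell]$ and $|H(y)|\le2\alpha y+y^2/R$ for all $y$.

**Lemma B.2.** *Let $\alpha$ be small, $\ell\ge\ell_0(\alpha)$, $\tau\ge\tau_0(\alpha,\ell)$ and $R\ge\sqrt\tau/\alpha$. From any pair of configurations there are a coupling and an integer stopping time $S\le\infty$ with the following properties. The expected number of integer times $t<S$ at which the pair is flat is $\lesssim\tau$. On $\{S<\infty\}$, the windows agree at time $S$ and*
$$|H_S(y)|\lesssim\alpha y\min(1,y/\sqrt\tau)+y^2/R+y^{2/3}\mathbf 1\{y>\tau^{1/4}/2\}.\tag{B.2}$$
*Each copy has the Markov property at $S$.*

*Proof.* We make repeated *attempts*. When no attempt is running, we start one if the pair is ready, and otherwise run the $\ell$-coupling for one unit of time.

Measure time from the start of an attempt. Its stages end at the times $T_k=2^k\ell$, $0\le k\le m$, where $\tau/2<T_m\le\tau$. In a stage of length $T$, couple the two paths so that their observations $\mathcal O_T$ are maximally coupled. Put $b_k=\lfloor(T_k/2)^{1/4}\rfloor$. Stage $k$ succeeds if the observations agree and both copies satisfy
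$$|M_{T_k}(b_k,y)|\le y^{2/3}\quad\text{for all }y>b_k.\tag{B.3}$$
The attempt stops at its first failure. Let $S$ be the end of the first attempt in which all stages succeed.

Suppose that stages $0,\dots,k$ succeed, and write $t=T_k$. The inputs have agreed, so $\bar\eta_t-\bar\eta_t'=P_t\hat w_0$. Also, $w_t=0$ on $[1,b_k]$. The gradient of $P_t\mathbf 1_{[1,y]}$ at $z$ is
$$q_t(z)+q_t(z+1)-q_t(z-y)-q_t(z+y+1).$$
It is $O(y^2t^{-3/2}e^{-z/\sqrt t})$ if $y\le\sqrt t$, and $O\big(t^{-1/2}(e^{-z/\sqrt t}+e^{-|z-y|/\sqrt t})\big)$ otherwise. Sum by parts, and use readiness, Lemma B.1 and (B.3). This gives
$$|H_t(y)|\lesssim\alpha y\min(1,y/\sqrt t)+y^2/R+y^{2/3}\mathbf 1\{y>b_k\}.$$
For $k=m$ this implies (B.2). For every $k$ it implies $d_{\sqrt t}\lesssim\alpha$, provided $\ell$ is large.

Let $a_k$ be the probability that stages $0,\dots,k$ succeed, given the initial ready pair. By Lemma B.1, (B.3) fails with probability $\lesssim1/T_k$. Proposition A.3(a) therefore gives
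$$a_{k+1}\ge(1-C\alpha)a_k-C\ell^{-1}2^{-k}.$$
Moreover $a_0\ge1/2$ for large $\ell$, since initially $d_{\sqrt\ell}\le\sum_{y>\ell}e^{-y/\sqrt\ell}$. Choose $C\alpha\le1/8$ and $\ell$ large. By induction, $a_k\ge\frac12(3/4)^k$ and $a_{k+1}\ge\frac34a_k$. The expected duration of the attempt is thus
$$T_0+\sum_{k<m}a_kT_k\lesssim a_mT_m.$$
The conditional success probabilities of all attempts made have total expectation at most one. So the expected time spent in attempts is $\lesssim\tau$, and their expected number is at most $2(4/3)^m$.

Finally, by (3.4), the $\ell$-coupling turns a flat pair into a ready pair with probability at least $c_\ell/2$. The expected number of flat times outside attempts is thus at most $4(4/3)^m/c_\ell$. This is less than $\tau$ when $\tau$ is large. $\square$

Call a time $t$ *calm* at density $\rho$ if
$$|A(t)-A(t-u)-\rho u|\le c_1\alpha u+u_0\quad\text{for all }u\le t.$$
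By Lemma B.1, we can fix constants $c_1\le1$ and $C_1$ so that, for $\ell$ large in terms of $\alpha$ and $u_0$, and for any coupling,
$$\mathbb P(t\text{ is calm for both copies and the pair is not flat})\le\alpha,\qquad t\ge C_1R^2.\tag{B.4}$$

### B.3. Identification of the density

Let $\mu$ be an extremal stationary measure of the half-line process, and let $\rho$ be the mean of $\eta(1)$ under $\mu$. Every cylinder set has positive measure, so $\rho\in(0,1)$. For the two-sided stationary process, the ergodic theorem gives $A(s)/s\to\rho$ almost surely as $s\to\pm\infty$.

For integers $a<b$, let $E(a,b)$ be the event that at least three quarters of the integers in $(a,b]$ are calm for the process restarted at time $a$. For any $\vartheta>0$, the ergodic theorem and Markov's inequality give, for large $u_0$,
$$\mathbb P_\mu(E(a,b))\ge1-\vartheta\quad\text{for all }a<b.\tag{B.5}$$

**Lemma B.3.** *For every small enough $\alpha$ and every large enough $u_0$, we have for all large $n$*
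$$\sup_\eta\mathbb P_\eta\big(E(0,n)\setminus E(n,3n)\big)\le1/100.$$

*Proof.* We choose the parameters in the order $\alpha,\vartheta,u_0,\ell,n$. Couple $\eta$ with a stationary copy $\eta'$ by Lemma B.2, with $R^2=n/(8C_1)$ and $\tau=\alpha^2R^2$.

If both copies satisfy $E(0,n)$, at least $3n/8$ integers in $[n/8,n]$ are calm for both. By (B.4), outside an event of probability $8\alpha$, at least $n/4$ of them are flat. Lemma B.2 then gives
$$\mathbb P(\eta\text{ satisfies }E(0,n),\ S>n)\le C\alpha+\vartheta.$$

On $\{S\le n\}$, put $L=\lceil\sqrt\tau\rceil$. Let $\eta^\circ$ equal $\eta'_S$ up to site $L$ and $\eta_S$ beyond it. Let $\eta^*$ equal $\eta'_S$ up to site $L$, with independent Bernoulli($\rho$) bits beyond it. We compare the laws of the inputs over the next $3n$ units of time, in three steps.

*From $\eta_S$ to $\eta^\circ$.* By (B.2),
$$d_\infty(\eta_S,\eta^\circ)=\sum_y|H_S(y\wedge L)|\,y^{-2}\lesssim\alpha.$$
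By Proposition A.3(a), the laws are at distance $\lesssim\alpha$.

*From $\eta^\circ$ to $\eta^*$.* Proposition A.3(c) applies with a constant $C_\alpha$ independent of $\vartheta,u_0,\ell,n$, because $3n/L^2\lesssim\alpha^{-2}$.

*From $\eta^*$ to $\eta_S'$.* Start $\eta'$ at time $-n^2$. By the ergodic theorem there is $\beta_n\to0$ such that, with probability tending to one, the hypothesis of (B.1) holds at all $t\in[0,n]$ with slope $\beta_n$ and additive constant $\beta_nn$. A union bound in Lemma B.1 then shows that, with probability tending to one,
$$\Big|\sum_{L<x\le y}(\eta_t'(x)-\rho)\Big|\le o(1)\,y$$
for all integers $0\le t\le n$ and $L<y\le n^{2/3}$. Hence $\mathbb E[d_{\sqrt{3n}}(\eta^*,\eta_S');S\le n]\to0$. By Proposition A.3(a), the expected distance between the laws vanishes.

Apply the three steps to the failure of $E(n,3n)$, and use (B.5) and Jensen's inequality. The probability in the statement is at most
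$$C\alpha+\vartheta+C_\alpha\big(\vartheta+o(1)\big)^{1/2}.$$
Our order of choices makes this smaller than $1/100$. $\square$

**Lemma B.4.** *All stationary measures give the same mean $\rho$ to $\eta(1)$.*

*Proof.* It suffices to consider extremal measures. Suppose that $\mu'$ is extremal with mean $\rho'\ne\rho$, and take $\alpha<|\rho-\rho'|/20$. Define
$$G_n=\{\eta:\mathbb P_\eta(E(0,n))>9/10\}.$$
By Lemma B.3 and the Markov property, $\mathbb P_\eta(E(0,n),\,\eta_n\notin G_{2n})\le1/10$. Therefore, for all large $n$,
$$\mathbb P_\eta\big(E(0,n),\ \eta_n\in G_{2n}\big)\ge4/5\qquad\text{for }\eta\in G_n.\tag{B.6}$$
The set $G_n$ is non-empty by (B.5). It is open, because distant labels are unlikely to reach the boundary by time $n$. It therefore contains a cylinder set, and is reached at time $1$ from any configuration with probability at least some $c(n)>0$.

Consider now the two-sided stationary process under $\mu'$. Choose $u_0'$ so that the event
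$$|A(s)-A(s-u)-\rho'u|\le\alpha u+u_0'\quad\text{for all }u\ge0\tag{B.7}$$
has probability at least $1/2$. Then fix a large $n$. For an integer $s$, put $s_j=s+1+(2^j-1)n$. Let $B_s$ be the intersection of (B.7) with the events $E(s_j,s_{j+1})$, $0\le j<k$. By (B.6),
$$\mathbb P_{\mu'}(B_s)\ge\tfrac12c(n)(4/5)^k.$$

Suppose that $B_s$ and $B_{s'}$ both occur, with $s_{j+1}\le s'\le s_{j+2}$ and $j<k$. Put $h=2^jn$. The event $E(s_j,s_{j+1})$ provides $t\in[s_j+h/2,s_{j+1}]$ such that
$$|A(t)-A(s_j)-\rho(t-s_j)|\le\alpha h+u_0.$$
On the other hand, (B.7) at time $s'\le s_j+3h$ gives
$$|A(t)-A(s_j)-\rho'(t-s_j)|\le6\alpha h+2u_0'.$$
For large $n$ these inequalities are incompatible. The $2^k$ events $B_{i(n+1)}$, $0\le i<2^k$, are thus disjoint. Hence $\frac12c(n)(8/5)^k\le1$ for all $k$, a contradiction. $\square$

### B.4. Proof of Lemma 3.1

*Step 1: calm times.* Limit points of time-averaged laws are stationary. Lemma B.4 therefore gives $\sup_\eta|\mathbb E_\eta A(T)-\rho T|=o(T)$. Cut time into long blocks of fixed length, subtract the conditional means, and bound the fourth moment of the resulting martingale. This yields
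$$\sup_\eta\mathbb P_\eta\big(|A(u)-\rho u|>c_1\alpha u\big)\le C(\alpha)\,u^{-2}.$$
Sum over integers $u$ and use the monotonicity of $A$. For large $u_0$, every integer time is calm with probability at least $1-\alpha$, whatever the initial configuration.

*Step 2: loss of memory.* Let $\mathsf m(j,T)$ be the largest distance, over two initial configurations, between the laws of the increments of $A$ on $[jT,(j+1)T]$. We claim that for $j\ge2$, along integers $T$,
$$\limsup_{T\to\infty}\mathsf m(j,T)\lesssim j^{-1/2}.\tag{B.8}$$
Start the coupling of Lemma B.2 at time $(j-1)T$, with $R^2=(j-1)T/C_1$ and $\tau=\alpha^2T/C_1$. By Step 1 and (B.4), each later integer time is flat with probability at least $1-3\alpha$. So the coupling succeeds before time $jT$ with probability $1-O(\alpha)$. When it does, (B.2) gives
$$d_{\sqrt{2T}}\lesssim\alpha\log(1/\alpha)+j^{-1/2}+\tau^{-1/12}.$$
Apply Proposition A.3(a), let $T\to\infty$, and then let $\alpha\to0$. This proves (B.8).

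*Step 3: moments.* Fix $p\ge2$ and put $\gamma=\frac12+\frac1{2p}$. Let $Z(t)=A(t)-\rho t$ and $\sigma(T)=\sup_\eta\mathbb E_\eta[|Z(T)|^p]^{1/p}$. The function $\sigma$ is subadditive.

Fix $J=2^m$, and let $T\ge T_0(J)$ be an integer. Under a stationary start, $Z$ has mean zero. By (B.8) and Hölder's inequality, from any configuration its increment over $[jT,(j+1)T]$ has mean $O((j+1)^{\gamma-1}\sigma(T))$ for $0\le j<J$. Hence
$$\sup_\eta|\mathbb E_\eta Z(2^lT)|\lesssim2^{l\gamma}\sigma(T),\qquad0\le l\le m.$$

Partition $[0,JT]$ into intervals of length $2^lT$. Let $W_l$ be the sum of the conditional means of the increments of $Z$, each given the past at the left endpoint of its interval. Then:

- $Z(JT)-W_0$ is a sum of $J$ martingale differences of $L^p$ norm at most $2\sigma(T)$;
- $W_l-W_{l+1}$ is a sum of $J2^{-l-1}$ martingale differences bounded by $C2^{l\gamma}\sigma(T)$;
- $|W_m|\lesssim J^\gamma\sigma(T)$.

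Since $\gamma>1/2$, Burkholder's inequality gives
$$\sigma(JT)\le C_p\Big(\sqrt J+\sum_{l<m}\sqrt{J2^{-l}}\,2^{l\gamma}+J^\gamma\Big)\sigma(T)\le C_p'J^\gamma\sigma(T),$$
with $C_p'$ independent of $J$. Choose $J$ with $C'_p\le J^\varepsilon$ and iterate. By subadditivity, $\sigma(T)\lesssim(1+T)^{\gamma+\varepsilon}$ for all $T$. Since $p$ can be taken arbitrarily large, this proves the lemma for $A(T)-\rho T$.

*Step 4: the occupation time.* The process $A(t)-\int_0^t\eta_s(1)\,ds$ is a martingale with bounded jumps and rates. Let $R=\lceil\sqrt T\rceil$ and
$$F(\eta)=\sum_{x\ge1}\big(1-(x-1)/R\big)_+\,\eta(x).$$
Then $0\le F\le R$, and the drift of $F$ is $\eta(0)-\eta(1)+O(1/R)$. Its martingale part has bounded jumps and predictable quadratic variation $O(t)$. Consequently $\int_0^T\eta_s(0)\,ds-A(T)$ has $L^p$ norm $\lesssim\sqrt{1+T}$. This completes the proof. $\square$
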